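\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\DD{\mathbf{D}}
\def\im{\sqrt{-1}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\tr{\operatorname{tr}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\begin{document}

\title[Direct images of fiberwise Ricci-flat metrics]
{Direct images of fiberwise Ricci-flat metrics: a counterexample and a corrected positivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q25, 32Q20, 32G05}
\keywords{Calabi-Yau fibration, Ricci-flat metric, geodesic curvature, direct image}

\begin{abstract}
A K\"ahler form on the total space of a family of Calabi-Yau $n$-folds determines a fiberwise Ricci-flat form $\rho$, once its potential is normalized.
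Braun, Choi and Schumacher state that the direct image of $\rho^{n+1}$ is positive if the potential has mean zero for the Ricci-flat volume forms.
We show that this statement is false for every $n\ge2$.
A short computation gives an exact formula for the direct image and a sharp condition under which the statement holds.
With a different normalization it holds for every family.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Calabi-Yau fibration} we mean a proper surjective holomorphic submersion $p:X\to Y$ of complex manifolds whose fibers $X_y$ are connected K\"ahler manifolds of dimension $n$ with trivial canonical bundle.
Fix a K\"ahler form $\omega$ on $X$.
Yau's theorem \cite{Yau} provides exactly one Ricci-flat K\"ahler form $\omega_{KE,y}$ in each class $[\omega\vert_{X_y}]$.
Write $dd^c=\im\partial\bar\partial$.
The main theorem of Braun, Choi and Schumacher \cite[Theorem 1.1]{BCS} asserts that there is a unique $\vp\in C^\infty(X)$ such that, with $\rho=\omega+dd^c\vp$,
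\begin{itemize}
\item[(i)] $\int_{X_y}\vp\,\omega_{KE,y}^n=0$ for all $y\in Y$;
\item[(ii)] $\rho\vert_{X_y}=\omega_{KE,y}$ for all $y\in Y$;
\item[(iii)] the $(1,1)$-form $p_*\rho^{n+1}$ is positive on $Y$.
\end{itemize}
Conditions (i) and (ii) already determine $\vp$.
We call the resulting $\rho$ the \emph{normalized form} of $\omega$.

We do not give a simpler proof of this assertion, because it is false as stated.

\begin{theorem}\label{T:counter}
For every $n\ge2$ there is a Calabi-Yau fibration $p:X\to Y$ of relative dimension $n$ over a disc, and a K\"ahler form on $X$, whose normalized form $\rho$ satisfies $p_*\rho^{n+1}<0$ at the origin.
For $n=2$ there is also an example with $X$ and $Y$ projective in which $p_*\rho^{3}$ is negative at some point.
\end{theorem}

The assertion can be repaired in two ways.
The first keeps all of its hypotheses and changes only the additive constant on each fiber.

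\begin{theorem}\label{T:repair}
For every Calabi-Yau fibration $p:X\to Y$ and every K\"ahler form $\omega$ on $X$, there is a unique $\vp\in C^\infty(X)$ which satisfies {\rm(ii)} and
\begin{itemize}
\item[(i$'$)] $\sum_{j=0}^n\int_{X_y}\vp\,\omega^j\wedge\omega_{KE,y}^{n-j}=0$ for all $y\in Y$.
\end{itemize}
This function satisfies {\rm(iii)}. In fact $p_*(\omega+dd^c\vp)^{n+1}=p_*\omega^{n+1}$.
\end{theorem}

The second keeps (i) and determines when (iii) follows.
For $\xi\in T'_yY$, let $\xi_\rho$ be the horizontal lift of $\xi$ (see Section \ref{SS:lift}).
Let $A_\xi$ be the $\omega_{KE,y}$-harmonic representative of the Kodaira-Spencer class of $\xi$, and $\abs{A_\xi}$ its pointwise norm.

\begin{theorem}\label{T:formula}
Let $\rho=\omega+dd^c\vp$ be the normalized form of $\omega$, and let $y\in Y$.
For all $\xi\in T'_yY$,
\begin{equation}\label{E:main}
(p_*\rho^{n+1})(\xi,\bar\xi)
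=(n+1)\int_{X_y}\Big(\omega(\xi_\rho,\overline{\xi_\rho})+\vp\abs{A_\xi}^2\Big)\rho^n .
\end{equation}
Moreover:
\begin{itemize}
\item[1.] If $\abs{A_\xi}$ is constant on $X_y$ for every $\xi$, then $p_*\rho^{n+1}$ is positive at $y$, and $\rho$ itself is positive at every point of $X_y$.
This applies when $X_y$ is a torus or a finite \'etale quotient of a torus, and in particular when $n=1$.
\item[2.] If $\abs{A_\xi}$ is not constant for some $\xi$, then over a neighborhood of $y$ there is a K\"ahler form $\omega'=\omega+dd^c\psi$ whose normalized form $\rho'$ satisfies $(p_*\rho'^{\,n+1})(\xi,\bar\xi)<0$.
\end{itemize}
\end{theorem}

The question goes back to Schumacher \cite{Schumacher}.
He proved that the fiberwise K\"ahler-Einstein form of a family of canonically polarized manifolds is semi-positive, by means of an elliptic equation for its geodesic curvature.
The Ricci-flat version of that equation appears in \cite{BCS,BCS2}, and we reprove it in Lemma \ref{L:PDE}.
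Cao, Guenancia and P\u aun \cite{CGP}, using an appendix by Tosatti, showed that $\rho$ need not be semi-positive under the normalization $\int_{X_y}\vp\,\omega^n=0$.
Their fibers are elliptic curves, so their example does not contradict (i)--(iii).
We know of no earlier counterexample to the assertion of \cite{BCS}.

Theorem \ref{T:repair} contains no new idea.
The sum in (i$'$) is the Aubin-Yau energy, and the identity behind the theorem is the change of metric formula for Deligne pairings (see \cite{PS}).
Fujiki and Schumacher \cite[Proposition 3.6]{FS} already normalized fiberwise metrics by prescribing the direct image; see also \cite{BCS2}.

The argument of \cite{BCS} approximates the Ricci-flat equation by a sequence of Monge-Amp\`ere equations and needs uniform estimates for the solutions and their derivatives along the base.
We instead apply $dd^c$ to condition (i), which leads directly to \eqref{E:main}.
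The term $\vp\abs{A_\xi}^2$ has no sign, and it is absent from the lower bound in \cite{BCS}.
Remark \ref{R:gap} shows where it is lost.

\section{Preliminaries}

The function $\vp$, fiber integrals and Kodaira-Spencer classes are all compatible with restriction to a disc in $Y$.
So in computations we take $Y$ to be a disc $\DD$ with coordinate $s$.
We put $\omega_\DD=\im\,ds\wedge d\bar s$ and omit $p^*$ from the notation.
Local coordinates $(z^1,\dots,z^n,s)$ on $X$ in which $p(z,s)=s$ are called \emph{admissible}.
Greek indices refer to $z$.
Powers of forms are ordinary exterior powers; the divided powers of \cite{BCS} differ from them by positive constants.
For $\sigma=\im\,\sigma_{a\bar b}\,dx^a\wedge d\bar x^b$ we write $\sigma(W,\overline W)=\sigma_{a\bar b}W^a\overline{W^b}$.

\subsection{Horizontal lifts and geodesic curvatures}\label{SS:lift}

Let $\tau$ be a real $(1,1)$-form on $X$ which is positive on the fibers.
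The \emph{horizontal lift} $\xi_\tau$ of $\xi\in T'_yY$ is the lift of type $(1,0)$ which is $\tau$-orthogonal to $X_y$.
For $v=\partial/\partial s$, the horizontal lift and the \emph{geodesic curvature} are
\begin{equation}\label{E:c}
v_\tau=\partial_s-\tau_{s\bar\beta}\tau^{\bar\beta\alpha}\partial_\alpha,
\qquad
c(\tau)=\tau(v_\tau,\overline{v_\tau})
=\tau_{s\bar s}-\tau_{s\bar\beta}\tau^{\bar\beta\alpha}\tau_{\alpha\bar s}.
\end{equation}
Thus $\tau$ is positive at a point if and only if $c(\tau)>0$ there.
For a function $h$ we have $c(\tau+h\,\omega_\DD)=c(\tau)+h$.
The form $\bar\partial v_\tau\vert_{X_s}$ represents the Kodaira-Spencer class of $v$.

Put $\tr_\tau\sigma=\tau^{\bar\beta\alpha}\sigma_{\alpha\bar\beta}$ and $\Delta_\tau f=\tr_\tau dd^cf$.
Every real $(1,1)$-form $\sigma$ satisfies
\begin{equation}\label{E:wedge}
\sigma\wedge\tau^n
=\big(\sigma(v_\tau,\overline{v_\tau})+c(\tau)\tr_\tau\sigma\big)\,\tau^n\wedge\omega_\DD .
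\end{equation}
To see this, evaluate both sides on an orthonormal frame of the fiber together with $v_\tau$.
In this frame $\tau$ is the diagonal matrix with entries $1,\dots,1,c(\tau)$.

\subsection{Fiber integrals}

Taking $\sigma=\tau$ in \eqref{E:wedge} gives Semmes' identity $\tau^{n+1}=(n+1)c(\tau)\tau^n\wedge\omega_\DD$ \cite{Semmes}. Hence
\begin{equation}\label{E:push}
p_*\tau^{n+1}=(n+1)\Big(\int_{X_s}c(\tau)\tau^n\Big)\omega_\DD .
\end{equation}
In particular $p_*\omega^{n+1}>0$.
Fiber integration commutes with $\partial$ and $\bar\partial$, so the volume $V=\int_{X_y}\omega^n$ is locally constant.

\begin{lemma}\label{L:mean}
Suppose that $\tau$ is closed, and that $f\in C^\infty(X)$ satisfies $\int_{X_s}f\tau^n=0$ for all $s$. Then
\begin{equation*}
\int_{X_s}(dd^cf)(v_\tau,\overline{v_\tau})\,\tau^n
=-\int_{X_s}f\,\Delta_\tau c(\tau)\,\tau^n .
\end{equation*}
\end{lemma}

\begin{proof}
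We have $0=dd^cp_*(f\tau^n)=p_*(dd^cf\wedge\tau^n)$.
Apply \eqref{E:wedge} with $\sigma=dd^cf$, and use that $\Delta_\tau$ is self-adjoint on $X_s$.
\end{proof}

\section{Fiberwise Ricci-flat metrics}

We first recall why the normalized form exists.
Since $h^0(X_y,K_{X_y})=1$ for all $y$, Grauert's theorem gives, locally over $Y$, a nowhere vanishing holomorphic section $u$ of $K_{X/Y}$.
Let $\nu_y$ be the constant multiple of $u\wedge\bar u\vert_{X_y}$ with total mass $V$.
A K\"ahler form in $[\omega\vert_{X_y}]$ is Ricci-flat if and only if its $n$-th power is $\nu_y$.
By Yau's theorem, (i) and (ii) therefore have exactly one solution on each fiber.

Comparing total masses, we see that this solution is the only zero of the map
\begin{equation*}
\phi\longmapsto\log\frac{(\omega\vert_{X_y}+dd^c\phi)^n}{\nu_y}+\int_{X_y}\phi\,\nu_y
\end{equation*}
on K\"ahler potentials.
In a differentiable trivialization of the family this map depends smoothly on $y$.
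Its linearization at the zero is $f\mapsto\Delta f+\int f\,\nu_y$, an isomorphism $C^{k+2,\alpha}\to C^{k,\alpha}$ for every $k$.
By the implicit function theorem, $\vp$ is smooth on $X$.

From now on $\rho$ is the normalized form of $\omega$, and over a disc we write
\begin{equation*}
c=c(\rho),\qquad \Delta=\Delta_\rho,\qquad
A=\bar\partial v_\rho\vert_{X_s},\qquad d\mu=V^{-1}\rho^n\vert_{X_s}.
\end{equation*}
If $u=\hat u\,dz^1\wedge\dots\wedge dz^n$ in admissible coordinates, then
\begin{equation}\label{E:det}
\log\det(\rho_{\alpha\bar\beta})=\log\abs{\hat u}^2+\theta(s),
\end{equation}
where $\hat u$ is holomorphic and $\theta$ is a function on the base which does not depend on the coordinates $z$.
The next lemma is known \cite{BCS2}.

\begin{lemma}\label{L:PDE}
On each fiber, $A$ is harmonic and
\begin{equation}\label{E:PDE}
-\Delta c=\abs A^2-\theta_{s\bar s}.
\end{equation}
Consequently, $c$ is constant on a fiber if and only if $\abs A$ is constant on it.
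\end{lemma}

\begin{proof}
We may work at a point $x\in X_0$.
Choose admissible coordinates centered at $x$ such that $z$ is a normal coordinate system for $\rho\vert_{X_0}$.
After a substitution $z^\alpha\mapsto z^\alpha+b^\alpha s$ with constants $b^\alpha$, we also have $\rho_{s\bar\beta}(x)=0$.
At $x$, \eqref{E:c} gives $A^\alpha_{\bar\gamma}=-\partial_{\bar\gamma}\rho_{s\bar\alpha}$ and
\begin{equation*}
\Delta c=\sum_\gamma\partial_\gamma\partial_{\bar\gamma}\rho_{s\bar s}
-\sum_{\alpha,\gamma}\abs{\partial_\gamma\rho_{s\bar\alpha}}^2-\abs A^2 ,
\end{equation*}
while \eqref{E:det} gives
\begin{equation*}
\theta_{s\bar s}=\sum_\gamma\partial_s\partial_{\bar s}\rho_{\gamma\bar\gamma}
-\sum_{\alpha,\gamma}\abs{\partial_s\rho_{\gamma\bar\alpha}}^2 .
\end{equation*}
The sums in the two formulas agree because $d\rho=0$.
This proves \eqref{E:PDE}.
Similarly, at $x$,
\begin{equation*}
(\bar\partial^*A)^\alpha
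=\sum_\gamma\partial_\gamma\partial_{\bar\gamma}\rho_{s\bar\alpha}
=\sum_\gamma\partial_s\partial_{\bar\alpha}\rho_{\gamma\bar\gamma}
=\partial_s\partial_{\bar\alpha}\log\det(\rho_{\gamma\bar\delta})=0 .
\end{equation*}
Since $\bar\partial A=0$, the form $A$ is harmonic.
The last assertion holds because $\theta_{s\bar s}$ is constant on the fiber, and a function with constant Laplacian on a compact connected manifold is constant.
\end{proof}

\section{Proof of Theorems \ref{T:repair} and \ref{T:formula}}

\begin{proof}[Proof of Theorem \ref{T:repair}]
The smooth solutions of (ii) differ by smooth functions on $Y$.
Adding such a function $b$ changes the left side of (i$'$) by $(n+1)Vb(y)$.
So exactly one solution $\vp$ satisfies (i$'$).
With $\tau=\omega+dd^c\vp$ we have
\begin{equation*}
\tau^{n+1}-\omega^{n+1}=dd^c\Big(\vp\sum_{j=0}^n\omega^j\wedge\tau^{n-j}\Big).
\end{equation*}
The fiber integral of the form in parentheses vanishes by (i$'$).
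Hence $p_*\tau^{n+1}=p_*\omega^{n+1}>0$.
\end{proof}

\begin{proof}[Proof of \eqref{E:main} and of part 1 of Theorem \ref{T:formula}]
Restrict the family to a disc through $y$ with $v=\xi$ at $y$.
Then $A=A_\xi$ by Lemma \ref{L:PDE}.
Apply Lemma \ref{L:mean} with $\tau=\rho$ and $f=\vp$, so that $dd^cf=\rho-\omega$.
Using \eqref{E:PDE} and (i), we obtain
\begin{equation}\label{E:key}
\int_{X_y}\big(c-\omega(v_\rho,\overline{v_\rho})\big)\,d\mu
=-\int_{X_y}\vp\,\Delta c\;d\mu
=\int_{X_y}\vp\abs A^2d\mu .
\end{equation}
By \eqref{E:push}, this is \eqref{E:main}.

If $\abs A$ is constant on $X_y$, then so is $c$, and the right side of \eqref{E:key} vanishes by (i).
Thus $c=\int_{X_y}\omega(v_\rho,\overline{v_\rho})\,d\mu>0$ on $X_y$.
If this holds for every $\xi\ne0$, then $\rho$ is positive along $X_y$ and $p_*\rho^{n+1}$ is positive at $y$.
Finally, a Ricci-flat K\"ahler metric on a torus is flat, and its harmonic forms have constant coefficients.
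On a finite \'etale quotient of a torus, pull $A_\xi$ back to the torus.
\end{proof}

For part 2 we construct a K\"ahler form with a prescribed normalized form.

\begin{proposition}\label{P:perturb}
Let $Y=\DD$, and suppose that $c$ is not constant on $X_0$.
After shrinking $\DD$, there is a K\"ahler form $\omega'=\omega+dd^c\psi$ on $X$ whose normalized form $\rho'$ satisfies $p_*\rho'^{\,n+1}<0$ at $0$.
\end{proposition}

\begin{proof}
Put
\begin{equation*}
m(s)=\int_{X_s}c\,d\mu,\qquad f=c-m,\qquad \sigma=\rho+t\,dd^cf .
\end{equation*}
For small $t$, the form $\sigma$ is positive on the fibers near $X_0$.
At a point where $v_\rho=\partial_s$ we have $\sigma_{s\bar\beta}=O(t)$.
So \eqref{E:c} gives, uniformly on $X_0$,
\begin{equation*}
c(\sigma)=c+t\,(dd^cf)(v_\rho,\overline{v_\rho})+O(t^2).
\end{equation*}
Let $M(s)=\int_{X_s}c(\sigma)\,d\mu$, where $d\mu$ is still the Ricci-flat measure.
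By Lemma \ref{L:mean} and an integration by parts,
\begin{equation*}
M(0)=m(0)+t\int_{X_0}\abs{\bar\partial c}^2d\mu+O(t^2).
\end{equation*}
The integral is positive by hypothesis.
Hence we can fix a small $t>0$ and a real number $a$ with
\begin{equation*}
m(0)<a<M(0).
\end{equation*}

Near $X_0$, define
\begin{equation*}
h=M-c(\sigma),\qquad
\omega'=\sigma+dd^c\big(\abs s^2h\big)-a\,\omega_\DD .
\end{equation*}
Since $\omega_\DD=dd^c\abs s^2$, this form is of the type $\omega+dd^c\psi$.
At the points of $X_0$ we have $dd^c(\abs s^2h)=h\,\omega_\DD$.
Therefore $\omega'\vert_{X_0}=\sigma\vert_{X_0}>0$, and on $X_0$
\begin{equation*}
c(\omega')=c(\sigma)+h-a=M(0)-a>0 .
\end{equation*}
As $X_0$ is compact, $\omega'$ is K\"ahler on $X$ after we shrink $\DD$.

Now let $\vp'=-tf-\abs s^2h$. Then
\begin{equation*}
\omega'+dd^c\vp'=\rho-a\,\omega_\DD ,
\end{equation*}
and this form restricts to $\omega_{KE,s}$ on $X_s$.
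Both $f$ and $h$ have $d\mu$-mean zero on every fiber, and hence so does $\vp'$.
Thus $\vp'$ satisfies (i) and (ii) for $\omega'$, and $\rho'=\rho-a\,\omega_\DD$.
By \eqref{E:push}, at $s=0$,
\begin{equation*}
p_*\rho'^{\,n+1}=(n+1)V\big(m(0)-a\big)\,\omega_\DD<0 .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{T:formula}]
Choose coordinates $(s^1,\dots,s^d)$ centered at $y$ with $\xi=\partial/\partial s^1$.
By Lemma \ref{L:PDE}, Proposition \ref{P:perturb} applies over the $s^1$-axis.
Extend the resulting $\psi$ smoothly to a neighborhood of $X_y$ in $X$, and add $K\sum_{i\ge2}\abs{s^i}^2$.
For large $K$, the form $\omega+dd^c\psi$ is then positive along $X_y$, hence near $X_y$.
Its restriction over the axis is unchanged.
\end{proof}

\begin{remark}\label{R:gap}
In \cite[Section 5]{BCS} the form $\rho$ is approximated by forms $\rho_\ve=\omega+dd^c\vp_\ve$ with $\rho_\ve^n=e^{\ve\vp_\ve}\rho^n$ on the fibers.
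Write $A_\ve=\bar\partial v_{\rho_\ve}$.
The proof there discards the term $\ve^{-1}(\|A_\ve\|^2-\Theta_{s\bar s})$ as nonnegative, where $\Theta_{s\bar s}=\theta_{s\bar s}$ and $V=1$.
It relies on the equality $\|A_\ve\|^2=\|A_\ve\cdot u\|^2$ of $L^2$-norms for $\rho_\ve$, taken from \cite[Lemma 4.6]{BCS}.
However, contraction with $u$ is a pointwise isometry only if $\abs u\equiv1$.
This holds for $\rho$ and a suitably scaled $u$, but then $\abs u^2_{\rho_\ve}=e^{-\ve\vp_\ve}$.
So in fact
\begin{equation*}
\frac1\ve\big(\|A_\ve\|^2-\|A_\ve\cdot u\|^2\big)
=\int_{X_s}\frac{1-e^{-\ve\vp_\ve}}{\ve}\abs{A_\ve}^2\rho_\ve^n .
\end{equation*}
By the convergence statements of \cite{BCS}, this tends to $\int_{X_s}\vp\abs A^2\rho^n$, the last term of \eqref{E:key}.
This remark is not used in our proofs.
\end{remark}

\section{Proof of Theorem \ref{T:counter}}

We need a family on which $c$ is not fiberwise constant.
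The Ricci-flat metrics are not explicit, so we use symmetry.
If an automorphism $g$ of $X$ satisfies $p\circ g=p$ and $g^*\omega=\omega$, then $\vp\circ g=\vp$ by uniqueness.
Hence $g$ preserves $\rho$, $v_\rho$ and $A$.

\subsection{A pencil of hypersurfaces}

Let $n\ge2$, and let $X\subset\PP^{n+1}\times\DD$ be defined by
\begin{equation*}
F_s=x_0x_{n+1}^{n+1}+x_0^{n+2}+x_1^{n+2}+\dots+x_n^{n+2}+s\,x_1^2x_2^n=0 .
\end{equation*}
The partial derivatives of $F_0$ generate the ideal
\begin{equation*}
J=\big(x_{n+1}^{n+1}+(n+2)x_0^{n+1},\;x_1^{n+1},\dots,x_n^{n+1},\;x_0x_{n+1}^n\big),
\end{equation*}
which has no zero in $\PP^{n+1}$.
So for a small disc $\DD$ the fibers are smooth hypersurfaces of degree $n+2$, and $X\to\DD$ is a Calabi-Yau fibration.
Let $\omega$ be the restriction of $\omega_{FS}+\omega_\DD$ to $X$.

First, $A$ does not vanish identically on $X_0$.
Up to sign, its class is the image of $\partial_sF_s=x_1^2x_2^n$ under the second map in the exact sequence
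\begin{equation*}
H^0(X_0,T'\PP^{n+1}\vert_{X_0})\to H^0(X_0,\mathcal O(n+2))\to H^1(X_0,T'X_0)
\end{equation*}
of the normal bundle.
By the Euler sequence and $H^1(X_0,\mathcal O)=0$, the image of the first map consists of the restrictions of elements of $J$ of degree $n+2$.
Since $F_0\in J$, the class can vanish only if $x_1^2x_2^n\in J$.
Setting $x_0=x_{n+1}=0$, we would get $x_1^2x_2^n\in(x_1^{n+1},\dots,x_n^{n+1})$, which is false for $n\ge2$.

Second, $A$ vanishes at the point $o=[0:\dots:0:1]\in X_0$.
Let $\zeta=e^{2\pi\im/(n+1)}$, and let $g$ multiply $x_{n+1}$ by $\zeta$.
Then $g$ preserves $\omega$ and each fiber, and it fixes $o$.
In the affine chart $x_{n+1}=1$ it is multiplication by $\zeta^{-1}$.
So $dg$ acts by $\zeta^{-1}$ on $T'_oX_0$, and by $\zeta$ on the conjugate space $T''_oX_0$.
The linear map $A(o):T''_oX_0\to T'_oX_0$ commutes with $dg$, which gives $\zeta^{-1}A(o)=\zeta A(o)$.
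Since $\zeta^2\ne1$, we get $A(o)=0$.

Hence $\abs A$ is not constant on $X_0$, and by Lemma \ref{L:PDE} neither is $c$.
Proposition \ref{P:perturb} now proves the first assertion of Theorem \ref{T:counter}. \qed

\subsection{A projective example}

This example does not use Lemma \ref{L:PDE}.
We take the complete family of Kummer surfaces from \cite[Section 3]{BKPS}.
Let $B\to Y$ be a non-isotrivial family of principally polarized abelian surfaces over a smooth projective curve.
It exists because the boundary of the Satake compactification has codimension two.
After an \'etale base change, the $4$-torsion is a disjoint union of sections.
The determinant of the Hodge bundle is ample on the moduli space, so the normal bundle of each torsion section has degree $-d<0$.

Let $L$ be the class of a symmetric relatively ample line bundle on $B$ which is trivial along the zero section.
Then $[k]^*L=k^2L$ for all integers $k$.
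It follows that $L$ has degree zero on torsion sections and is invariant under translation by them.
Also $L^3=0$, because $64L^3=([2]^*L)^3=16L^3$.

Let $\pi:\tilde B\to B$ be the blow-up of the sixteen $2$-torsion sections, with exceptional divisor $E$.
Then $E^3=16d$ and $(\pi^*L)^2\cdot E=\pi^*L\cdot E^2=0$.
The quotient $X=\tilde B/\{\pm1\}$ is smooth and projective, and $p:X\to Y$ is a smooth family of K3 surfaces.
Let $F$ be the class of a fiber of $\tilde B$.
For small rational $t>0$ and large $K$, the class $\pi^*L-tE+KF$ is ample and invariant under $\pm1$.
So it is the pull-back of a K\"ahler class $[\omega]$ on $X$.

Let $\Sigma\subset B$ be a section of order four, and let $S\subset X$ be its image.
Since $\Sigma$ misses the $2$-torsion sections and $\tilde B\to X$ has degree two,
\begin{equation}\label{E:numbers}
[\omega]\cdot S=K,\qquad [\omega]^3=3KV-8dt^3 .
\end{equation}
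Translation by $2\Sigma$ induces an involution $g$ of $X$ which preserves $[\omega]$.
By averaging, we may assume that $g^*\omega=\omega$.
Near $S$, the map $g$ is given by $x\mapsto2\Sigma-x$.
So it fixes $S$ pointwise and acts by $-1$ on the vertical tangent spaces along $S$.
At a point of $S$, the vector $v_\rho$ and the lift of $v$ tangent to $S$ are both $g$-invariant.
Their difference is vertical and invariant, hence zero.
Thus $\rho\vert_S=c\,\omega_\DD\vert_S$ in every coordinate disc.

Suppose that $c$ is constant on every fiber.
Then the local forms $c\,\omega_\DD$ define a $2$-form $\gamma$ on $Y$, and \eqref{E:push} gives
\begin{equation*}
[\omega]^3=\int_X\rho^3=3V\int_Y\gamma=3V\int_S\rho=3KV .
\end{equation*}
This contradicts \eqref{E:numbers}.
So Proposition \ref{P:perturb} applies on some coordinate disc $\DD\subset Y$ and yields a K\"ahler form $\omega'=\omega+dd^c\psi$ on $p^{-1}(\DD)$.

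It remains to extend $\omega'$ from a neighborhood of $X_0$ to $X$.
Let $\chi:Y\to[0,1]$ be smooth, compactly supported in $\DD$, and equal to $1$ near $0$.
The form $\omega+dd^c(\chi\psi)$ is positive on every fiber, being a convex combination of $\omega$ and $\omega'$ there.
For the same reason it is positive outside $p^{-1}(\operatorname{supp}d\chi)$.
Add the pull-back of a semi-positive $2$-form on the curve $Y$ which vanishes near $0$ and is sufficiently large on $\operatorname{supp}d\chi$.
The result is a K\"ahler form on $X$ which equals $\omega'$ near $X_0$.
Conditions (i) and (ii) are local on $Y$, so its normalized form equals $\rho'$ near $X_0$, and $p_*\rho'^{\,3}<0$ at $0$.
This proves the second assertion of Theorem \ref{T:counter}. \qed

\end{document}
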